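\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\noindent{\em Proof:}}{\hfill$\diamondsuit$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\mathit{Int}}

\begin{document}

\title{Circular Separability of Polygons\\ without Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A circle separates two polygons if one of them lies inside it and the other
outside. Boissonnat, Czyzowicz, Devillers and Yvinec proved that the existence of
such a circle can be decided, and the smallest one found, in linear time. This
paper gives a short, self-contained proof of their theorem. The algorithm is
deterministic. It solves five subproblems, each at most one sixth the size of the
input, and returns a weighted average of the five circles obtained. It computes no
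convex hull and no Voronoi diagram, and it does not use the order of the edges.
\end{abstract}

\section{Introduction}

Let $P$ and $Q$ be two simple polygons, and let $\Int(P)$ and $\Int(Q)$ be the open
regions they bound. A circle {\em separates} the polygons if its open disk contains
one of these regions and is disjoint from the other. A line counts as a circle of
infinite radius. The problem is to find a separating circle of minimum radius, or
to report that there is none.

Circular separability was first studied for finite sets of points. The quadratic
algorithm of Kim and Anderson \cite{KA84} was followed by an $O(n\log n)$ algorithm
of Bhattacharya \cite{Bha88} and by a linear one of O'Rourke, Kosaraju and Megiddo
\cite{OKM86}, who lift the points to a paraboloid and solve a convex quadratic
program in three variables.

For polygons there is a new difficulty: a circle may cross an edge while leaving
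both endpoints outside. Boissonnat, Czyzowicz, Devillers and Yvinec \cite{BCDY01}
obtained linear time by a different method. They characterize separability through
two topological lemmas, turn the furthest site Voronoi diagram of one polygon into
a forest of circular arcs, and descend this forest while scanning the other
polygon. Their time bound depends on the linear-time convex hull algorithm of Lee
\cite{Lee83} and on the linear-time Voronoi diagram algorithm of Aggarwal, Guibas,
Saxe and Shor \cite{AGSS89}. Later work on separability queries \cite{BU11,ABL12}
uses the same diagram. It is observed there that the centers of the circles
enclosing a point set and avoiding a convex polygon form a convex set.

In this paper we prove the main theorem of \cite[Theorem~4]{BCDY01} with none of
these tools. In the coordinates of the lifting, avoiding an edge is not a linear
condition on a circle, but it is still a convex one. Consequently five circles, no
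two of which violate the same condition, can be averaged into a circle that
violates none. It is easy to produce five such circles recursively.

The recursion comes from linear programming in fixed dimension. Solving a sample of
the constraints and adding those that are violated is Clarkson's method
\cite{Cla95}. Chazelle and Matou\v{s}ek \cite{CM96} made it deterministic using
$\varepsilon$-nets \cite{HW87}. Chan \cite{Cha18} showed that a union of nets of
small groups suffices, and our Lemma~\ref{net} is his construction, adapted to
segments. The averaging is the argument by which Radon \cite{Rad21} proved Helly's
theorem; see \cite{Ame94} for the connection between that theorem and
optimization. Our contribution is to apply these ideas to polygons, and to end the
recursion with Radon's argument, which makes bases, uniqueness of the optimum and
tie-breaking unnecessary. No theorem of the papers above is assumed.

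Section~2 introduces coordinates for circles. Section~3 contains the algorithm and
its analysis.

\section{Preliminaries}

We count arithmetic operations, square roots and comparisons of real numbers at
unit cost. The only subroutine we take for granted is Fourier--Motzkin elimination
\cite{Sch86}: a system of a bounded number of linear equations and inequalities,
strict or not, in a bounded number of unknowns can be solved or found infeasible in
constant time. No general position is assumed.

We look for a circle enclosing $P$, the other case being symmetric. Choose a set
$T$ of three non-collinear vertices of $P$, and place the origin at its centroid. A
closed disk or halfplane containing $T$ has the origin in its interior, so it can
be written as $\{x : f_z(x)\le 0\}$, where
\[
 f_z(x)=a|x|^2+u\cdot x-1,\qquad z=(a,u)\in\R\times\R^2,\qquad a\ge 0 .
\]
From now on, a {\em circle} is a point $z\in\R^3$ such that $a\ge0$ and $f_z\le 0$
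on $T$. Its open disk is $D_z=\{x: f_z(x)<0\}$, and its radius is $\rho(z)$. If
$a>0$, then $f_z(x)=a(|x-c|^2-\rho(z)^2)$, where $c=-u/(2a)$ is the center. If
$a=0$, we set $\rho(z)=\infty$; then $D_z$ is a halfplane, or the whole plane when
$z=0$.

A {\em constraint} is a point or a closed segment. A circle $z$ {\em satisfies} a
point $p$ if $f_z(p)\le0$, and it satisfies a segment $e$ if $f_z\ge0$ on all of
$e$. Otherwise it {\em violates} the constraint. To {\em solve} a set $S$ of
constraints is to find a circle of minimum radius among those satisfying all of
$S$, or to report that no circle satisfies $S$.

Whether $z$ satisfies a constraint is determined by the signs of at most four
polynomials in $z$ of degree at most two, which we call the {\em tests} of the
constraint. A point $p$ has the single test $f_z(p)$. For a segment $qq'$, put
$A=f_z(q)$, $C=f_z(q')$ and $B=2f_z(\frac{q+q'}2)-\frac{A+C}2$. These are affine
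functions of $z$, and
\[
 f_z\bigl((1-s)q+sq'\bigr)=(1-s)^2A+2s(1-s)B+s^2C ,
\]
since both sides have degree at most two in $s$ and agree at $s=0,\frac12,1$. When
$A,C\ge0$, the right side divided by $s(1-s)$ has infimum $2B+2\sqrt{AC}$ over
$0<s<1$. So the segment is satisfied if and only if $A\ge0$, $C\ge0$, and at least
one of $B$ and $AC-B^2$ is nonnegative. Its tests are $A$, $B$, $C$ and $AC-B^2$.

Finally, we recall that $k$ affine functions on $\R^d$ have at most $(2k+1)^d$
different sign vectors in $\{-,0,+\}^k$. Indeed, let $\sigma(k,d)$ be the maximum
number. The points with a given sign vector form a convex set. One more function
can split this set only if its zero set is a hyperplane meeting it, and then into
at most three parts. Thus $\sigma(k,d)\le\sigma(k-1,d)+2\sigma(k-1,d-1)$, and the
bound follows by induction from $\sigma(0,d)=\sigma(k,0)=1$.

\section{Separating Two Polygons by a Circle}

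We will show that any set of $N$ constraints can be solved in $O(N)$ time, and then
apply this to the vertices of $P$ and the edges of $Q$. The first two lemmas tell
how to combine circles.

\begin{lemma}\label{convex}
A convex combination of circles is a circle. It satisfies every constraint that
they all satisfy, and its radius is at most the largest of their radii.
\end{lemma}

\begin{pf}
For each fixed $x$, the value $f_z(x)$ is an affine function of $z$. Being a circle
and satisfying a given constraint are therefore conjunctions of affine inequalities
in $z$, and are preserved by convex combinations. The same holds for the condition
$\rho(z)\le r$ with $r$ finite, because it is equivalent to
\[
 f_z(x)+ar^2\ge0\quad\mbox{for all }x .
\]
For $a>0$ the minimum of the left side is $a(r^2-\rho(z)^2)$, and for $a=0$ the
inequality fails at $x=0$.
\end{pf}

\begin{lemma}\label{five}
Let $z_1,\dots,z_5$ be circles such that each constraint of $S$ is violated by
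$z_i$ for at most one index $i$. Then a circle $z$ satisfying $S$, with
$\rho(z)\le\max_i\rho(z_i)$, can be computed in constant time.
\end{lemma}

\begin{pf}
The system $\sum\lambda_i=0$, $\sum\lambda_iz_i=0$ has four equations and five
unknowns. Take a nonzero solution, scaled so that its positive entries sum to $1$,
and let
\[
 z=\sum_{\lambda_i>0}\lambda_iz_i=\sum_{\lambda_i<0}(-\lambda_i)z_i .
\]
Both sums are convex combinations, and they involve disjoint sets of indices. So
each constraint of $S$ is satisfied by all the circles in at least one of the two
sums, and Lemma~\ref{convex} applies.
\end{pf}

Next we need a sample from which to start. Call $R\subseteq S$ a {\em net} of $S$
if $|R|\le|S|/30$ and every circle satisfying $R$ violates at most $|S|/30$
constraints of $S$.

\begin{lemma}\label{net}
There is a constant $b$ such that a net of any set $S$ of $N\ge b$ constraints can
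be computed in $O(N)$ time.
\end{lemma}

\begin{pf}
Choose $b$ so that $(8g+1)^9(29/30)^{\lfloor g/30\rfloor}<1$ for all $g\ge b$; for
instance $b=2\cdot10^5$. Split $S$ arbitrarily into groups of size at least $b$ and
less than $2b$. The union of nets of the groups is a net of $S$, so it is enough to
find a net of one group $G$, of size $g$, in constant time.

Regard the nine nonconstant monomials of degree at most two in $z$ as independent
variables. The at most $4g$ tests of $G$ become affine functions on $\R^9$, and so
they have at most $(8g+1)^9$ sign vectors. We list these in constant time, by
checking one linear system for each conceivable vector. Each vector declares a
subset of $G$ to be violated, and the set violated by any circle is one of these
subsets. Call such a subset {\em heavy} if it has more than $g/30$ elements.

By averaging, given any family of heavy subsets, some constraint of $G$ belongs to
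at least $1/30$ of them. Put this constraint in $R$, discard the heavy subsets that
contain it, and repeat. By the choice of $b$, no heavy subset is left after
$\lfloor g/30\rfloor$ steps, so $R$ meets them all. The set violated by a circle
satisfying $R$ is disjoint from $R$, and hence is not heavy.
\end{pf}

The last lemma provides the base of the recursion.

\begin{lemma}\label{small}
A set $S$ of fewer than $b$ constraints can be solved in constant time.
\end{lemma}

\begin{pf}
Add the three points of $T$ to $S$, which does not change the problem. Suppose
first that a circle of finite radius satisfies $S$. By compactness, applied to
centers and radii, there is a smallest one, $z^*$. It passes through two distinct
point constraints $p$ and $p'$. Otherwise we could shrink it slightly, towards the
only point constraint on it or towards its center, and it would still satisfy $S$.

The equations $f_z(p)=f_z(p')=0$ define a line $L$ in $\R^3$. Consider the tests of
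$S$ that are not identically zero on $L$. If none of them vanishes at $z^*$, then
all circles through $p$ and $p'$ close enough to $z^*$ satisfy $S$, and minimality
forces $pp'$ to be a diameter of $z^*$. So $z^*$ either has diameter $pp'$, or is
one of the at most two roots on $L$ of one of these tests. Trying all pairs $p,p'$
gives a bounded number of candidates. We return the smallest circle of finite
radius among them that satisfies $S$.

If there is none, only circles with $a=0$ can satisfy $S$. For these $f_z$ is
affine in $x$, so a segment is satisfied exactly when $f_z\ge0$ at its endpoints.
It remains to solve a bounded system of linear inequalities in $u$.
\end{pf}

\subsection{The Algorithm}

The algorithm solves a net, adds the constraints violated by the circle found, and
starts again. After five rounds it averages the five circles.

\bigskip
\noindent\begin{minipage}{\linewidth}
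{\bf Algorithm Solve$(S)$}

\smallskip
{\em Input:} A set $S$ of $N$ constraints.

{\em Output:} A smallest circle satisfying $S$, or NONE if no circle satisfies $S$.
\begin{enumerate}
\item {\bf if} $N<b$ {\bf then} return the answer given by Lemma~\ref{small}.
\item $R\leftarrow$ a net of $S$, given by Lemma~\ref{net}.
\item {\bf for} $i=1,\dots,5$ {\bf do}
  \begin{itemize}
  \item[3.1.] $z_i\leftarrow\mbox{Solve}(R)$; {\bf if} $z_i=\mbox{NONE}$ {\bf then}
    return NONE.
  \item[3.2.] Add to $R$ all the constraints of $S$ violated by $z_i$.
  \end{itemize}
\item Return the circle obtained from $z_1,\dots,z_5$ by Lemma~\ref{five}.
\end{enumerate}
{\bf End of the Algorithm}
\end{minipage}

\subsection{The Correctness of the Algorithm}

We argue by induction on $N$; the case $N<b$ is Lemma~\ref{small}. The set $R$
always contains the net of step~2. Hence each circle $z_i$ satisfies this net, and
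step~3.2 adds at most $N/30$ constraints. The $i$-th recursive call therefore
receives at most $iN/30\le N/6$ constraints, and by induction its answer is
correct. If this answer is NONE, no circle satisfies the subset $R$, so none
satisfies $S$.

Suppose that step~4 is reached. A constraint violated by $z_i$ enters $R$, and is
then satisfied by $z_j$ for all $j>i$. So each constraint is violated in at most
one round, and by Lemma~\ref{five} the output $z$ satisfies $S$. Let $z'$ be any
circle satisfying $S$. Each $z_i$ is a smallest circle for a subset of $S$, and
thus
\[
 \rho(z)\le\max_i\rho(z_i)\le\rho(z') .
\]

It remains to relate this to the polygons. Let $S$ consist of the vertices of $P$
and the edges of $Q$. An open disk or halfplane contains $\Int(P)$ if and only if
its closure contains the vertices of $P$, by convexity. In that case it is $D_z$
for a circle $z$, and it contains the origin. So if the origin lies in $\Int(Q)$,
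no separating circle encloses $P$. Assume that it does not. If $D_z$ misses
$\Int(Q)$, then, being open, it misses the edges of $Q$. Conversely, if $D_z$
misses the edges of $Q$, then, being connected and containing the origin, it misses
$\Int(Q)$. As $z=0$ violates every edge, the circles satisfying $S$ are exactly the
separating circles and lines that enclose $P$.

\subsection{The Complexity of the Algorithm}

Apart from the recursive calls, steps 2 to 4 take $O(N)$ time. The worst-case time
$t(N)$ for at most $N$ constraints thus obeys
\[
 t(N)\le5\,t(N/6)+O(N),
\]
which gives $t(N)=O(N)$. The space is $O(N+N/6+N/36+\cdots)=O(N)$.

For polygons with $m$ and $n$ vertices we have $N=m+n$. Choosing $T$ takes $O(m)$
time, and counting the edges crossed by a ray tells in $O(n)$ time whether the
origin lies in $\Int(Q)$. We run the procedure a second time with $P$ and $Q$
exchanged, and keep the smaller of the circles found, if any. This proves the
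theorem.

\begin{theorem}\label{main}
Given two simple polygons with $m$ and $n$ vertices, a deterministic algorithm
decides in $O(m+n)$ time and space whether a circle separates them, and if so finds
a smallest separating circle. When the polygons can be separated by a line but by
no circle of finite radius, it returns such a line.
\end{theorem}

Algorithm Solve never uses the fact that the segments form a polygon. In the same
time it finds the smallest circle that encloses any $m$ points, not all collinear,
and whose open disk avoids any $n$ segments. The segments may be given in any
order, may cross, and need not form a connected set. This covers the nested
polygons, non-simple polygons and connected straight line graphs discussed in
\cite{BCDY01}.

\section{Conclusion and Open Problems}

The linear bound for circular separability of polygons follows from two properties
of the constraints: each is convex in a three-dimensional space of circles, and
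each is decided by a bounded number of quadratic tests.

The short proof has a price. The constant hidden in Lemma~\ref{net} is enormous,
and the algorithm is not meant to replace that of \cite{BCDY01} in practice. It
would be interesting to find an equally short construction of nets with a small
constant.

The method does not apply to largest separating circles, because
Lemma~\ref{convex} bounds the radius from above only. On the other hand,
Lemmas~\ref{convex} and~\ref{five} hold with the same proofs for spheres in $\R^d$,
with $d+3$ spheres in place of five circles. This suggests an approach to the
separation of polyhedra by spheres, a question raised in \cite{BCDY01}. It would
require tests for faces and a counterpart of Lemma~\ref{small}, which we have not
worked out here.

\end{document}
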